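\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{action}}
\newtheorem*{thmB}{Theorem \ref{complete}}
\newtheorem*{thmC}{Theorem \ref{converse}}
\newtheorem*{corD}{Corollary \ref{minimal}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{comm}[thm]{Comment}

\newcommand{\F}{\mathcal F}
\newcommand{\Sfr}{C_*\mathcal S^{fr}}
\newcommand{\Sc}{C_*\mathcal S^{c}}
\newcommand{\HC}{\overline{HC}{}^*}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bq}{\mathbf q}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}

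\begin{document}

\title[The Cyclic Deligne Conjecture without Symmetry]
{On the cyclic Deligne Conjecture without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit action of framed Sullivan chord diagrams on the
twisted Hochschild cochain complexes of an arbitrary Frobenius algebra.
This extends the action found by Tradler and Zeinalian for symmetric inner
products, and it accounts for all formal operations up to
quasi-isomorphism. On the untwisted complex it yields the cyclic Deligne
conjecture when the Nakayama automorphism is semisimple. We prove that this
hypothesis is sharp over every field: for local Frobenius algebras with
radical cube zero it is necessary, even for the existence of a $BV$
operator on cohomology. The smallest counterexamples have dimension four,
or five in characteristic two.
\end{abstract}

\maketitle

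\section{Introduction}

The subject of this paper is the role played by the symmetry of the inner
product in algebraic string topology. By a \emph{Frobenius algebra} we mean
a finite dimensional, unital, associative algebra $A$ over a field $k$,
with a linear form $\eps$ for which $\langle a,b\rangle=\eps(ab)$ is
non-degenerate. Its \emph{Nakayama automorphism} $\nu$ is defined by
$\langle a,b\rangle=\langle b,\nu(a)\rangle$, and $A$ is \emph{symmetric}
if $\nu=\id$. We call $\nu$ \emph{semisimple} if it is diagonalizable over
$\bar k$.

For symmetric $A$, the cyclic Deligne conjecture says that chains on cacti,
a model of the framed little discs, act on the normalized Hochschild
complex $\HC(A;A)$; see Kaufmann \cite{Ka}. Tradler and Zeinalian
\cite[Theorem 3.3]{TZ} extended this action to the PROP $\Sc$ of cyclic
Sullivan chord diagrams. Wahl and Westerland \cite{WW} derived their
theorem from a general construction, and Wahl \cite{W} proved that Sullivan
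diagrams give all formal operations up to quasi-isomorphism. There are also
versions for Calabi--Yau categories \cite{Co,KS,BR}. All of these results
assume symmetry, either strictly or up to coherent homotopy.

Our first theorem removes that assumption. Non-symmetric Frobenius algebras
are known to call for surfaces with a spin structure or a framing
\cite{NR,RS}, so we equip the diagrams with winding numbers. Let $A_r$ be
the bimodule $A$ with its right action twisted by $\nu^r$.

\begin{thmA}
For every Frobenius algebra $A$, the complexes $\HC(A;A_r)$,
$r\in\mathbb Z$, form an algebra over the $\mathbb Z$-colored PROP $\Sfr$
of framed Sullivan chord diagrams. If $A$ is symmetric, the action is
independent of the framings and recovers the action of $\Sc$.
\end{thmA}

Wahl's theorem also extends, so that no formal operation has been missed.

\begin{thmB}
The map from $\Sfr$ to the formal operations on twisted Hochschild
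complexes of Frobenius algebras is a split injective quasi-isomorphism.
\end{thmB}

One would like to know whether the cyclic Deligne conjecture itself
survives. When $\nu$ is semisimple, $HH^*(A;A)$ is a $BV$ algebra by
Lambre, Zhou and Zimmermann \cite{LZZ} and Volkov \cite{V}, and we deduce
the chain level statement in Section \ref{sec-ss}. Lambre, Zhou and
Zimmermann asked whether semisimplicity can be dropped. Bian, Itagaki, Kou,
Lyu and Zhou \cite{B} showed that it can for self-injective Nakayama
algebras. They attribute a negative answer in general to a computation of
Herscovich and Li \cite{HL} for one algebra of dimension twelve; see,
however, Comment \ref{FK}.

We show that \emph{every} non-semisimple inner product gives a
counterexample. For a non-degenerate bilinear form $\beta$ on a finite
dimensional space $W$, let $A_W=k\oplus W\oplus kz$ be the graded algebra,
in degrees $0,1,2$, with $xy=\beta(x,y)z$ for $x,y\in W$. It is Frobenius,
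with $\eps$ the coefficient of $z$.

\begin{thmC}
Over any field, the following are equivalent.
\begin{itemize}
\item[(a)] The Nakayama automorphism of $A_W$ is semisimple.
\item[(b)] The cyclic Deligne conjecture holds for $A_W$.
\item[(c)] The Gerstenhaber algebra $HH^*(A_W;A_W)$ admits a $BV$ operator.
\end{itemize}
\end{thmC}

\begin{corD}
Over an algebraically closed field, the least dimension of a Frobenius
algebra whose Hochschild cohomology admits no $BV$ operator is $4$ if the
characteristic is not $2$, and $5$ if it is $2$.
\end{corD}

In particular, no weaker condition on the minimal polynomial of $\nu$
implies the conjecture (Corollary \ref{sharp}). Individual algebras with
non-semisimple $\nu$ may still have a $BV$ operator, as in \cite{B}, and we
do not classify these.

\section{Framed Sullivan Chord Diagrams}\label{sec-diag}

In this section we define the diagrams, their boundary and their
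composition. Following the treatment of the symmetric case in \cite{WW}, we
regard the chords of a diagram as a morphism in a PROP.

Let $\F$ be the PROP, in sets, generated by an associative product $\mu$
with unit $\eta$ and a coassociative coproduct $\psi$ with counit $\eps$,
subject to the Frobenius relation. Writing $\psi(a)=a'\ot a''$, this
relation is $\psi(ab)=ab'\ot b''=a'\ot a''b$. Each variable occurs once in
each expression, so formulas of this kind are identities between morphisms
of $\F$. If $\psi(1)=e'\ot e''$, then $\eps(ae')e''=a=e'\eps(e''a)$. Thus
the algebras over $\F$ in vector spaces are the Frobenius algebras.

The morphism $\nu(a)=e'\eps(ae'')$ has the inverse $a\mapsto\eps(e'a)e''$,
and
\begin{equation}\label{nak}
\eps(ab)=\eps(b\,\nu(a)),\qquad a'\ot xa''=a'\nu(x)\ot a''.
\end{equation}
For the second identity it suffices to take $a=1$; applying $\eps(b\,-)$ to
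the first factor then gives $xb$ on both sides. The first identity shows
that $\nu$ preserves $\mu$, $\eta$ and $\eps$, and therefore also $\psi$.
Hence $\nu$ commutes with every morphism of $\F$.

A morphism of $\F$ is represented by a directed graph whose vertices are
generators. We call its components \emph{chords} and its loose ends
\emph{legs}. A leg $a$ is either a \emph{source} or a \emph{target}, and it
has a left side $a^-$ and a right side $a^+$. The boundary of the thickened
graph consists of oriented \emph{strands}, to which we assign integer
\emph{weights}. For the generators, with sources $a,b$ and targets $u,v$,
the strands are as follows. An unlabelled arrow has weight $0$.
\[
\begin{array}{ll}
\id: & a^+\to u^+,\quad u^-\to a^-;\\
\mu: & a^+\to b^-,\quad b^+\to u^+,\quad u^-\to a^-;\\
\eta: & u^-\to u^+;\\
\psi: & a^+\to v^+,\quad v^-\xrightarrow{\ 1\ }u^+,\quad u^-\to a^-;\\
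\eps: & a^+\xrightarrow{-1}a^-.
\end{array}
\]
Under composition, strands are concatenated and weights are added. The two
sides of each defining relation have the same weighted strands, so these
depend only on the morphism. For instance, $\nu$ has the strands of $\id$,
with weights $1$ and $-1$ respectively. The weights play the role of
winding numbers.

\begin{lem}[Sliding]\label{slide}
If a strand of weight $w$ joins two sides of legs, then multiplying by $x$
on the side where it begins gives the same morphism as multiplying by
$\nu^w(x)$ on the side where it ends.
\end{lem}

\begin{proof}
For a generator this is associativity, the unit law, the Frobenius
relation, or \eqref{nak}. In general, move $x$ along the strand one vertex
at a time.
\end{proof}

Fix \emph{colors} $\br=(r_1,\dots,r_n)\in\mathbb Z^n$. A \emph{prediagram}
$\sigma$ consists of integers $d_1,\dots,d_n\ge0$ and a morphism of $\F$,
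also written $\sigma$, with $\sum(d_i+1)$ targets. Its degree is
$|\sigma|=\sum d_i$. We picture the targets as \emph{points} on $n$
oriented input circles. The $i^{th}$ circle carries points
$u_0,\dots,u_{d_i}$, of which $u_0$ is the \emph{base point}. It consists
of the \emph{arcs} $u_l^+\to u_{l+1}^-$, of weight $0$, and a last arc
$u_{d_i}^+\to u_0^-$, of weight $r_i-1$. A prediagram is \emph{degenerate}
if it arises from another one by subdividing an arc and attaching $\eta$ at
the new point.

Start at the right side of a source and follow strands and arcs
alternately. This gives a \emph{path}, which ends at the left side of a
source. For an arc $e$ on such a path, let $w(e)$ be the total weight of
the part of the path strictly before $e$.

If $d_i\ge1$, an arc of the $i^{th}$ circle can be \emph{contracted}. Its
endpoints are replaced by $u_lu_{l+1}$, or by $\nu^{r_i-1}(u_{d_i})u_0$ in
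the case of the last arc. The boundary $\partial\sigma$ is the sum of all
contractions, the arc leaving $u_l$ on the $i^{th}$ circle having the sign
$(-1)^{d_1+\dots+d_{i-1}+l}$.

Contraction preserves the ends and weights of all paths, as well as $w(e)$
for the remaining arcs. This is clear except for a last arc. In that case
the weight $r_i-1$ is taken over by the right strand of $\nu^{r_i-1}$. The
preceding arc acquires the weight $r_i-1$, which is cancelled at once by
the left strand of $\nu^{r_i-1}$. Subdivision also preserves the ends and
weights of paths.

\begin{defn}[Framed Sullivan Chord Diagrams]
A \emph{framed diagram} with input colors $\br$ and output colors
$\bs=(s_1,\dots,s_m)$ is a prediagram with $m$ sources such that the path
$\gamma_j$ leaving the $j^{th}$ source returns to that source with total
weight $s_j-1$. We call $\gamma_j$ the $j^{th}$ output circle. The complex
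spanned by these diagrams, modulo the degenerate ones, is $\Sfr(\br;\bs)$.
\end{defn}

Let $\sigma$ be a framed diagram, and take variables
$a^j_0,\dots,a^j_{q_j}$ for each $j$. Those with positive lower index are
called \emph{letters}. A \emph{placement} $\pi$ puts the letters
$a^j_1,\dots,a^j_{q_j}$ on the arcs of $\gamma_j$, in this order. An arc
may receive any number of letters. If $\gamma_j$ has no arcs and $q_j>0$,
there is no placement.

A placement defines a morphism $\sigma_\pi$ of $\F$. We apply $\sigma$ to
$a^1_0,\dots,a^m_0$, apply $\nu^{w(e)}$ to each letter on the arc $e$, and
read points and letters around the input circles, starting at the base
points. Let $\sgn(\pi)$ be the sign of the permutation from the list
\begin{equation}\label{list}
(\text{non-base points of $\sigma$ in order},\ \text{letters in order})
\end{equation}
to the order in which these items are read.

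For $\sigma\in\Sfr(\br;\bs)$ and $\tau\in\Sfr(\bs;\mathbf t)$, we use the
points of $\tau$ as the variables and set
\[
\tau\circ\sigma=(-1)^{|\sigma||\tau|}\sum_\pi\sgn(\pi)\,\sigma_\pi\tau ,
\]
where juxtaposition denotes composition in $\F$.

\begin{prop}\label{prop}
With this composition, with disjoint union, and with relabelling of the
circles, $\Sfr$ is a $\mathbb Z$-colored PROP of chain complexes.
\end{prop}

This will be proved together with Theorem \ref{action}.

\begin{exam}\label{examples}
We list some diagrams, together with the operations which they will induce,
up to sign.
\begin{itemize}
\item[(i)] Attach the second and first targets of $\psi$ to the base points
of circles of colors $r$ and $r'$. The output color is $r+r'$, and the
operation is the cup product
$f(a_1,\dots,a_p)\,g(\nu^ra_{p+1},\dots,\nu^ra_q)$.
\item[(ii)] Take all colors to be $0$. Join the source to the base point of
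the first circle. Join every other circle to the first by a chord
$e'\ot e''$, with $e'$ at a new point of the first circle and $e''$ at the
base point of the other. Then all $w(e)$ vanish, and we obtain the braces.
\item[(iii)] The morphism $a\ot b\mapsto\nu^j(e')\,a\,e''b$, attached to a
circle of color $r$, is a coproduct with output colors $(j+2,r-j)$.
\item[(iv)] The morphisms $a\mapsto\nu(a)$ and $a\mapsto1\ot a$ define
diagrams $T$ and $B$ in $\Sfr(r;r)$, of degrees $0$ and $1$. The first acts
by $f\mapsto\nu^{-1}f\nu^{\ot q}$. The second is the twisted Connes
operator of \cite{KK}, and
\begin{equation}\label{dB}
\partial B=\id-T^{r-1}.
\end{equation}
\end{itemize}
\end{exam}

\begin{comm}\label{forget}
Imposing $\nu=\id$ in $\F$ and ignoring the weights, we obtain the unframed
Sullivan diagrams in the form used in \cite{WW,W}. Up to sign conventions,
$\Sc$ is spanned by those in which every component meets an input circle
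and every strand and arc lies on an output circle. Every unframed diagram
has a framed lift with any prescribed input colors.

The total weight of the strands of a morphism is $\#\psi-\#\eps$. Counting
edges by their tails shows that this equals the number of targets minus the
Euler characteristic of the graph. For a lift of a connected diagram in
$\Sc$ of genus $g$, with $n$ inputs and $m$ outputs, this number is
$2g-2+n+m$. Hence
\begin{equation}\label{colors}
\textstyle\sum_j s_j=\sum_i r_i+2(g+m-1).
\end{equation}
So twisted coefficients appear as soon as there is a handle or a second
output.
\end{comm}

\section{The General Case}

Let $A$ be a Frobenius algebra. The complex $\HC(A;A_r)$ consists of the
maps $f:(A/k1)^{\ot q}\to A$, with differential
\begin{align*}
\delta f(a_1,\dots,a_{q+1})={}&a_1f(a_2,\dots,a_{q+1})
+\sum_{l=1}^q(-1)^lf(\dots,a_la_{l+1},\dots)\\
&+(-1)^{q+1}f(a_1,\dots,a_q)\,\nu^r(a_{q+1}).
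\end{align*}
Under the pairing $\eps(a_0f(a_1,\dots,a_q))$, it is dual to the normalized
chain complex $(K_A(r),b)$ of the simplicial vector space
$q\mapsto A^{\ot(q+1)}$. Here the degeneracies insert $1$, the faces $d_l$
with $l<q$ multiply $a_l$ and $a_{l+1}$, and
\[
d_q(a_0\ot\dots\ot a_q)=\nu^{r-1}(a_q)a_0\ot a_1\ot\dots\ot a_{q-1}.
\]

These formulas make sense universally. Linearize $\F$ over $k$, adjoin
finite direct sums, and split idempotents. Let $U$ be the generating object
of the resulting category. Since normalized chains are a direct summand of
all chains, the complex $K(r)=K_U(r)$ is defined. Put
$K(\br)=K(r_1)\ot\dots\ot K(r_n)$. Then $\Hom(U^{\ot m},K(\br))$ is the
complex of prediagrams with $m$ sources, modulo the degenerate ones.

\begin{defn}[Formal Operations]
The complex of \emph{formal operations} is
$\Nat(\br;\bs)=\prod_{q}\Hom(K(\bs)_q,K(\br))$, with the usual grading and
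the differential $[b,-]$.
\end{defn}

By Yoneda's lemma, this is the twisted form of the definition in \cite{W}.

\begin{thm}\label{action}
For every Frobenius algebra $A$, the complexes $\HC(A;A_r)$,
$r\in\mathbb Z$, form an algebra over $\Sfr$. If $A$ is symmetric, the
action is independent of the framings and recovers the action of $\Sc$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{action} and Proposition \ref{prop}]
We embed the diagrams in the formal operations, and then specialize to $A$.

\smallskip
{\it Step I: The formal operation of a diagram}

Set $\sigma_*=\sum_\pi\sgn(\pi)\sigma_\pi:K(\bs)\to K(\br)$. If a letter is
$1$, or if $\sigma$ is degenerate, every term is degenerate. So $\sigma_*$
is well defined. Its restriction to $K(\bs)_0=U^{\ot m}$ is $\sigma$, and
hence $\sigma\mapsto\sigma_*$ is injective. By the choice of signs, this
map takes disjoint unions to tensor products, and relabellings to
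permutations of tensor factors, with the Koszul rule.

\smallskip
{\it Step II: Differentials}

We claim that
\begin{equation}\label{chain}
b\,\sigma_*=(\partial\sigma)_*+(-1)^{|\sigma|}\sigma_*b.
\end{equation}
To follow the signs, attach an odd symbol to each non-base entry of a
chain, and orient the chain by the product $\Omega$ of these symbols. Let
$\iota_v$ be the left derivative with respect to $v$. In the differential
$b$, absorbing an entry $v$ into its predecessor gives the orientation
$\iota_v\Omega$, and absorbing it into its successor gives
$-\iota_v\Omega$. When two non-base entries are multiplied, the two rules
agree. Every term of $\sigma_*$ is oriented by the same $\Omega$, the
product of the list \eqref{list}.

A term of $b\,\sigma_*$ is given by a placement together with two
neighboring entries, which are multiplied. There are three cases.

(a) \emph{Both entries are points of $\sigma$.} The arc between them
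carries no letter. Contracting it does not change the other numbers $w(e)$,
so these terms sum to $(\partial\sigma)_*$.

(b) \emph{Both entries are letters.} They are consecutive letters
$a^j_l,a^j_{l+1}$ on one arc. Since $\nu$ is multiplicative, we obtain the
terms of $(-1)^{|\sigma|}\sigma_*b$ which come from the faces $d_l$ with
$0<l<q_j$.

(c) \emph{One entry is a point and the other is a letter $v=a^j_l$.} Fix
$v$ and the positions of all other letters. The arcs available to $v$ are
consecutive arcs $e_1,\dots,e_p$ of $\gamma_j$. By Lemma \ref{slide},
absorbing $v$ into the end of $e_i$ gives the same morphism as absorbing it
into the beginning of $e_{i+1}$. Indeed, $w(e_{i+1})-w(e_i)$ is the weight
of $e_i$ plus that of the strand in between. These two terms have opposite
signs and cancel.

The beginning of $e_1$ is adjacent to $v$ only if $l=1$. In that case,
sliding $v$ back to the source gives $a^j_0v$, which is the face $d_0$. The
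end of $e_p$ is adjacent to $v$ only if $l=q_j$. In that case, sliding $v$
forward to the source gives $\nu^{s_j-1}(v)a^j_0$, which is the face
$d_{q_j}$. The orientations are $\iota_v\Omega$ and $-\iota_v\Omega$, as
they are in $(-1)^{|\sigma|}\sigma_*b$.

This accounts for all terms of $\sigma_*b$, except for the faces $d_0,d_1$
of a factor with $q_j=1$ for which $\gamma_j$ has no arcs. Such a
$\gamma_j$ is a single strand of weight $s_j-1$, and the two faces cancel
by Lemma \ref{slide}. This proves \eqref{chain}.

\smallskip
{\it Step III: Compositions}

Regard $\sigma_\pi$ as a prediagram with sources $a^j_l$. If $a^j_l$ is a
letter on the arc $e$, the path leaving it first picks up the weight $w(e)$
from $\nu^{w(e)}$, and then follows $\gamma_j$. So its accumulated weight
before any piece of an arc $e'$ is $w(e')$. The same holds for the path
leaving $a^j_0$. If $l<q_j$, the path reaches the next letter on some arc
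$e''$ and picks up $-w(e'')$, so it ends at $a^j_{l+1}$ with weight $0$. If
$l=q_j$, it ends at $a^j_0$ with weight $s_j-1$.

In passing from $\tau$ to $\sigma_\pi\tau$, each arc $f$ of $\tau$ is
therefore replaced by a path with the same ends and the same weight. Hence
$\sigma_\pi\tau$ is a framed diagram with the output colors of $\tau$.
Moreover, an arc on one of its output circles, which is a piece of $e$ and
lies on the path replacing $f$, has
\begin{equation}\label{add}
w=w_\tau(f)+w_\sigma(e).
\end{equation}

A term of $\sigma_*\tau_*$ is obtained by placing letters on $\tau$, and
then placing these letters and the non-base points of $\tau$ on $\sigma$.
This is the same as first choosing the placement $\pi$ of the points of
$\tau$ on $\sigma$, and then placing the letters on $\sigma_\pi\tau$. By
\eqref{add}, each letter receives the same power of $\nu$ in both
descriptions. In both, the sign is that of the permutation from the list
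(non-base points of $\sigma$, non-base points of $\tau$, letters) to the
final order. Thus
\[
(\tau\circ\sigma)_*=(-1)^{|\sigma||\tau|}\sigma_*\tau_*.
\]
We have identified $\Sfr$ with a sub-PROP of the opposite of the
endomorphism PROP of the complexes $K(r)$. This proves Proposition
\ref{prop}.

\smallskip
{\it Step IV: Passing to cochains}

Sending $U$ to $A$ defines a linear symmetric monoidal functor, which takes
$K(r)$ to $K_A(r)$. These complexes are non-negatively graded and finite
dimensional in each degree, so duality commutes with their tensor products.
Define
\[
\alpha(\sigma)=(-1)^{|\sigma|(|\sigma|-1)/2}\,(\sigma_*)^t:\quad
\bigotimes_i\HC(A;A_{r_i})\to\bigotimes_j\HC(A;A_{s_j}),
\]
where the transpose is taken without signs. By Steps I--III, $\alpha$
respects tensor products, permutations, differentials and compositions.

If $\nu=\id$ on $A$, the weights play no role. Then $\alpha(\sigma)$ is the
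sum over all ways of distributing the arguments along the output circles,
with the chords evaluated in $A$. Up to sign conventions, this is the
action of \cite[Theorem 3.3]{TZ}; compare \cite[Theorem 6.7]{WW}.
\end{proof}

\begin{thm}\label{complete}
For all $\br$ and $\bs$, the map $\Sfr(\br;\bs)\to\Nat(\br;\bs)$,
$\sigma\mapsto\sigma_*$, is a split injective quasi-isomorphism.
\end{thm}

\begin{proof}
We adapt the strategy of \cite{W}. For $\bq=(q_1,\dots,q_m)$, let $X^\bq$
be the complex of prediagrams, modulo degenerate ones, with sources
$a^j_l$, $0\le l\le q_j$. These form an $m$-fold cosimplicial complex,
whose normalized product totalization is $\Nat(\br;\bs)$.

Say that the \emph{gap} $(j,l)$ of a prediagram is \emph{closed} if the
path leaving $a^j_l$ ends at $a^j_{l+1}$ with weight $0$, when $l<q_j$, or
at $a^j_0$ with weight $s_j-1$, when $l=q_j$. Otherwise it is \emph{open}.
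The complex $X^\bq$ is a direct sum according to the set of closed gaps.
The summand of $X^{\mathbf 0}$ with all gaps closed is $\Sfr(\br;\bs)$.
Projection to it is a chain map $p:\Nat(\br;\bs)\to\Sfr(\br;\bs)$ with
$p(\sigma_*)=\sigma$. It remains to show that $p$ is a quasi-isomorphism.

Let $q_j\ge1$, and consider the coface $d^l$ into $X^\bq$ in the $j^{th}$
direction. It creates the gap $(j,l)$, which is closed, and it preserves
the status of all other gaps. We claim that it is a homotopy equivalence
onto the summand where $(j,l)$ is closed.

Let $x,y$ be the sources before and after this gap. Replacing $x$ by its
image under a power of $\nu$, we may assume that the path from $x$ to $y$
has weight $0$ and that $(d^l\chi)(x,y)=\chi(xy)$. Setting $y=1$ is a left
inverse of $d^l$. For a prediagram $\phi$ with this gap closed, let
$h(\phi)$ be the signed sum of all ways of placing the letter
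$\nu^{w(e)}(y)$ in $\phi(x,1)$ on an arc $e$ of the path from $x$ to $y$.
Cases (a) and (c) of Step II, for this one letter, give
\[
\partial h(\phi)=h(\partial\phi)+(-1)^{|\phi|}\big(\phi(xy,1)-\phi(x,y)\big).
\]
If the path has no arcs, this holds by Lemma \ref{slide}. The gap is still
closed in $h(\phi)$, and the claim follows.

Now take the homology of each $X^\bq$. Fix $j$ and all indices except
$q=q_j$, and call the resulting cosimplicial vector space $H^q$. Its
cohomology is computed by the complex $H^q/\sum_{l<q}\im d^l$, with
differential $\pm d^{q+1}$. By the claim, this quotient is the summand in
which the gaps $(j,l)$ with $l<q$ are open. Write it as $O^q\oplus C^q$,
according to whether $(j,q)$ is open or closed. The differential kills
$C^q$ and, by the claim again, maps $O^q$ isomorphically onto $C^{q+1}$. So
the cohomology is $C^0$.

Apply this for $j=1,\dots,m$ in turn. It shows that $p$ induces an
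isomorphism on the $E_2$ pages for the filtration by $\sum q_j$, the target
being placed in filtration $0$. The filtrations are complete and
exhaustive, so $p$ is a quasi-isomorphism by the Eilenberg--Moore
comparison theorem \cite[Theorem 5.5.11]{We}.
\end{proof}

\section{The Semisimple Case}\label{sec-ss}

We now return to untwisted coefficients. A \emph{cactus} is a connected
diagram in $\Sc$ of genus $0$ with one output. Equivalently, it has one
source and becomes a tree when each input circle is collapsed to a point.
Cacti span an operad which models the chains on the framed little discs,
and whose homology is the $BV$ operad \cite{Ka,TZ}.

We say that \emph{the cyclic Deligne conjecture holds for $A$} if
$\HC(A;A)$ is joined to an algebra over this operad by quasi-isomorphisms
which respect the cup product and the braces. The Gerstenhaber algebra
$HH^*(A;A)$ then has a $BV$ operator. Let $\HC(A;A)^\nu$ be the subcomplex
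fixed by $T$.

\begin{thm}\label{ss}
For every Frobenius algebra $A$, the cup product and braces on
$\HC(A;A)^\nu$ extend to an action of cacti. If $\nu$ is semisimple, the
inclusion into $\HC(A;A)$ is a quasi-isomorphism, and the cyclic Deligne
conjecture holds for $A$.
\end{thm}

The use of the fixed subcomplex is due to \cite{V,LZZ}. The semisimple case
can also be obtained from the cyclic operad of \cite{Ko} together with
\cite{Wa}. We derive the theorem from Theorem \ref{action} by comparing
framings.

\begin{lem}\label{tree}
A morphism of $\F$ which is represented by a tree with at least one leg is
determined by its strands and their weights.
\end{lem}

\begin{proof}
A tree with one leg equals $\eps$ or $\eta$. This follows by induction:
remove the vertex next to the leg, and use the unit and counit laws. In
general, turn every target $u$ into a source $y$ by forming $\eps(uy)$.
This is reversible, and its effect on the weighted strands depends only on
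those strands. As a thickened tree is a disc, the strands join the sources
in one cycle $a_1,\dots,a_N$. By Lemma \ref{slide}, the morphism is
\[
\phi\big(a_1\nu^{c_2}(a_2)\cdots\nu^{c_N}(a_N),1,\dots,1\big)
=\eps\big(a_1\nu^{c_2}(a_2)\cdots\nu^{c_N}(a_N)\big),
\]
where the $c_i$ are determined by the weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Lift a cactus to a framed diagram $\sigma$ with input colors $0$. By
\eqref{colors}, the output color is $0$. Since $\nu$ commutes with all
morphisms, $T\circ\sigma=\sigma\circ T^{\ot n}$, and so $\alpha(\sigma)$
preserves fixed cochains. We show that its restriction to them does not
depend on the lift.

In two lifts, corresponding chords are trees with the same cycle of strands
and, by Comment \ref{forget}, the same total weight. Inserting $\nu$ on a
leg transfers one unit of weight between the adjacent strands. By Lemma
\ref{tree}, the lifts therefore differ by powers of $\nu$ on the legs.

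The legs are the edges of a directed tree, whose vertices are the chords,
the input circles, and a root at the source. An integer valued function on
the edges of a tree is a sum of multiples of coboundaries of vertices. The
coboundary of a chord conjugates that chord by $\nu$, which changes
nothing. The coboundary of a circle, or of the root, composes $\sigma$ with
$T^{\pm1}$ at an input, or at the output. This has no effect on fixed
cochains.

A degenerate cactus has a degenerate lift. Boundaries and compositions of
lifts are, term by term, lifts of boundaries and compositions. So we have
an action of cacti, which contains the cup product and braces by Example
\ref{examples}.

If $\nu$ is semisimple, then so is $T$ in each degree, and
$\HC(A;A)=\ker(1-T)\oplus\im(1-T)$. On the second summand $1-T^{-1}$ is
invertible, and it is null-homotopic by \eqref{dB}. That summand is
therefore acyclic.
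\end{proof}

\begin{comm}
The sum of $g+m-1$ over the components is a non-negative grading of the
PROP $\Sc$, by \eqref{colors}. Its degree zero part consists of the
disjoint unions of cacti. Hence every action of cacti extends to $\Sc$,
with the other diagrams acting by zero. So asking for an action of $\Sc$ in
the conjecture gives the same condition on $A$.
\end{comm}

\section{The Non-semisimple Case}

Let $A_W$ be as in the introduction. These algebras include all local
Frobenius algebras with residue field $k$ and radical cube zero, other than
$k$ itself. The Nakayama automorphism fixes $1$ and $z$, and on $W$ it is
given by $\beta(x,y)=\beta(y,\nu x)$.

\begin{thm}\label{converse}
Over any field, the following are equivalent.
\begin{itemize}
\item[(a)] The Nakayama automorphism of $A_W$ is semisimple.
\item[(b)] The cyclic Deligne conjecture holds for $A_W$.
\item[(c)] The Gerstenhaber algebra $HH^*(A_W;A_W)$ admits a $BV$ operator.
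\end{itemize}
\end{thm}

\begin{proof}
We have seen that (a) implies (b), and that (b) implies (c). Suppose that
$\nu$ is not semisimple, and that a linear map $\Delta$ of degree $-1$ on
cohomology satisfies
\begin{equation}\label{bv}
\pm[f,g]=\Delta(f\smile g)-\Delta f\smile g-(-1)^{|f|}f\smile\Delta g,
\end{equation}
with a sign depending only on the degrees. We derive a contradiction,
without using $\Delta^2=0$.

\smallskip
{\it Step I: Reductions}

By extending scalars we may assume that $k$ is algebraically closed. The
grading of $A_W$ induces an \emph{internal} grading of the cohomology,
which is respected by the product and the bracket. Replacing $\Delta$ by
its component of internal degree $0$, we may assume that $\Delta$ preserves
this grading.

Let $D$ be a derivation of internal degree $0$, with $D(z)=cz$. It is inner
only if it is zero. The class $\Delta D$ is a scalar. Since $D\smile z=0$
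and $[D,z]=\pm cz$, equation \eqref{bv} gives
\begin{equation}\label{socle}
\Delta D=\pm c.
\end{equation}
In particular $\Delta E=\pm2$ for the Euler derivation $E$, which
multiplies by the degree. Note that $[E,-]$ multiplies a cochain by its
internal degree.

\smallskip
{\it Step II: Cochains from multilinear forms}

Let $F$ be an $(n+1)$-linear form on $W$. Define an $n$-cochain $f_F$ with
values in $W$, and an $(n+1)$-cochain $\widehat F$, by
\[
\beta(x_0,f_F(x_1,\dots,x_n))=F(x_0,\dots,x_n),\qquad
\widehat F=F\cdot z,
\]
both being zero when an argument is $1$ or $z$. Put
\[
(tF)(x_0,\dots,x_n)=F(\nu^{-1}x_n,x_0,\dots,x_{n-1}).
\]
If $\nu$ acts on $W^*$ by $\nu\xi=\xi\circ\nu^{-1}$, then
$t(\xi_0\ot\dots\ot\xi_n)=\xi_1\ot\dots\ot\xi_n\ot\nu\xi_0$, and
$t^{n+1}=\nu^{\ot(n+1)}$. Since $W\cdot W\subset kz$, only the two outer
terms of $\delta f_F$ survive, and we get
\begin{equation}\label{forms}
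\delta f_F=\widehat F+(-1)^{n+1}\widehat{tF},\qquad
E\smile f_F=\widehat F.
\end{equation}

Let $W_\lambda$ be the generalized eigenspaces of $\nu$. As $\nu$ is an
isometry, $\beta$ pairs $W_\lambda$ perfectly with $W_{1/\lambda}$, and
trivially with the others. The form
$\beta(x,y)-\beta(y,x)=\beta(y,(\nu-1)x)$ is alternating, so
\begin{equation}\label{even}
\text{the rank of $\nu-1$ on $W_1$ is even.}
\end{equation}
Since $\nu$ is not semisimple, there are non-zero $\xi,\xi',\zeta\in W^*$
and a scalar $\lambda$ with
\[
\nu\xi=\lambda\xi,\qquad\nu\xi'=\lambda\xi'+\xi,\qquad
\nu\zeta=\lambda^{-1}\zeta .
\]
The form $\xi\ot\zeta=\lambda(t^2-1)(\xi'\ot\zeta)$ lies in $\im(1+t)$ and
is fixed by $t^2$. Therefore
\begin{equation}\label{F}
F=(1-t)(\xi\ot\zeta)=\xi\ot\zeta-\lambda\,\zeta\ot\xi
\ \in\ \ker(1+t)\cap\im(1+t).
\end{equation}

\smallskip
{\it Step III: Characteristic different from $2$}

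We first find a non-zero bilinear form $F\in\ker(1+t)\cap\im(1+t)$. The
form \eqref{F} will do if $\zeta$ can be chosen independent of $\xi$.
Otherwise $\lambda=1$, and there is a single Jordan block with this
eigenvalue. By \eqref{even} it has size at least $3$, so there is a Jordan
chain $\xi,\xi',\xi''$. Then $\xi\ot\xi'=(t^2-1)(\xi\ot\xi'')$, and
\[
F=(t-1)^2(\xi\ot\xi')=2\,\xi\ot\xi'-2\,\xi'\ot\xi+\xi\ot\xi
\]
is a non-zero element of $\im(1+t)$ with $(1+t)F=(t-1)(\xi\ot\xi)=0$.

By \eqref{forms}, $D=f_F$ is a non-zero derivation of internal degree $0$,
and $E\smile D$ is a coboundary. We have $[E,D]=0$, and $\Delta D=0$ by
\eqref{socle}. So \eqref{bv} gives $2D=0$ in cohomology, a contradiction.

\smallskip
{\it Step IV: Characteristic $2$, with $W_1=0$}

No eigenvalue is its own inverse. Choosing one from each inverse pair, we
write $W=V\oplus V'$, where $V$ and $V'$ are totally isotropic sums of
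generalized eigenspaces, $\xi(V')=0$, and $\zeta(V)=0$. The projection onto
$V$ extends to a derivation $P$ with $P(z)=z$.

Let $D=f_F$, with $F\neq0$ as in \eqref{F}. As $F$ vanishes on $V\times V$
and $V'\times V'$, the derivation $D$ preserves $V$ and $V'$. Hence
$[P,D]=0$. Moreover $P\smile D=\widehat{\xi\ot\zeta}$ is a coboundary, by
\eqref{forms}. Since $\Delta P=1$ and $\Delta D=0$, equation \eqref{bv}
gives $D=0$, a contradiction.

\smallskip
{\it Step V: Characteristic $2$, with $W_1\neq0$}

Choose $0\ne\omega\in W^*$ with $\nu\omega=\omega$. If $\lambda=1$, take
$\zeta=\omega=\xi$. The form
$\xi\ot\zeta\ot\omega=\lambda(1+t^3)(\xi'\ot\zeta\ot\omega)$ is fixed by
$t^3$, so
\[
G=(1+t+t^2)(\xi\ot\zeta\ot\omega)\ \in\ \ker(1+t)\cap\im(1+t).
\]
Let $\Lambda\subset W^*$ be the span of $\xi,\zeta,\omega$. If $\lambda=1$,
then $G=\xi^{\ot3}$, and $\dim W\ge3$ by \eqref{even}. If $\lambda\ne1$,
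then $\xi,\zeta,\omega$ are independent, and $\dim W\ge2+2+1$. In both
cases $0\neq G\in\Lambda^{\ot3}$ and $\dim\Lambda\le\dim W-2$.

By \eqref{forms}, $f=f_G$ is a $2$-cocycle of internal degree $-1$, and
$E\smile f$ is a coboundary. Now $[E,f]=f$ and $\Delta E=0$, so \eqref{bv}
gives $f=E\smile g+\delta g'$ for normalized $1$-cochains $g,g'$ of
internal degree $-1$. These send $W$ to $k$. Thus, for $x,y\in W$,
\begin{equation}\label{span}
\beta(x,y)=0\quad\Longrightarrow\quad f(x,y)\in kx+ky.
\end{equation}

On the other hand, $f$ takes its values in
$L=\{v\in W:\beta(-,v)\in\Lambda\}$, and $\dim L=\dim\Lambda$. As $k$ is
infinite, we can avoid four proper subspaces and choose $x$ with
\[
x\notin L,\qquad\beta(x,L)\ne0,\qquad\beta(x,-)\notin\Lambda,\qquad
f(x,-)\ne0.
\]
Let $H=\ker\beta(x,-)$. The coordinates of $f(x,-)$ lie in $\Lambda$, so
$f(x,-)$ does not vanish on $H$. Also $H\not\subset L+kx$, because
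$\dim(L+kx)\le\dim H$ and $L\not\subset H$. Choose $y\in H$ outside $L+kx$
with $f(x,y)\ne0$. Then $L\cap(kx+ky)=0$, which contradicts \eqref{span}.
\end{proof}

\begin{cor}\label{sharp}
Let $A$ be a Frobenius algebra whose Nakayama automorphism is not
semisimple. Then there is a local Frobenius algebra, whose inner product is
the sum of that of $A$ and a hyperbolic plane, and whose Hochschild
cohomology admits no $BV$ operator. The two Nakayama automorphisms have the
same minimal polynomial.
\end{cor}

\begin{proof}
Take $W=A$ with its inner product, and note that $1$ is already an
eigenvalue of $\nu$ on $A$.
\end{proof}

\begin{cor}\label{minimal}
Over an algebraically closed field, the least dimension of a Frobenius
algebra whose Hochschild cohomology admits no $BV$ operator is $4$ if the
characteristic is not $2$, and $5$ if it is $2$.
\end{cor}

\begin{proof}
If $M$ is the Gram matrix of $\beta$, then $\nu=M^{-1}M^t$ on $W$. Consider
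\[
M=\begin{pmatrix}0&1\\-1&1\end{pmatrix}\qquad\text{and}\qquad
M=\begin{pmatrix}0&0&1\\0&1&1\\1&0&0\end{pmatrix}.
\]
For the first matrix, $-\nu$ is unipotent, and it differs from the identity
if $2\neq0$. The algebra is $k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy)$.
For the second, $\nu$ is unipotent and differs from the identity over every
field. Theorem \ref{converse} gives the upper bounds.

Commutative Frobenius algebras are symmetric, so for the lower bounds we
consider a non-commutative block of dimension at most $4$. If it is not
basic, it is $M_2(k)$. If it is basic and not local, it has no simple
projective module, so it is the algebra of the oriented $2$-cycle with
radical square zero. If it is local with radical $J$, then
$\dim J/J^2\ge2$, and $J^2\neq0$ because the socle is simple. So it is
$A_W$ with $\dim W=2$. All of these have dimension $4$.

It remains to see that they have $BV$ operators in characteristic $2$. The
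first is symmetric, and the second is a self-injective Nakayama algebra, to
which \cite{B} applies. For the third, either $\nu$ has distinct
eigenvalues on $W$, or $W=W_1$ and $\nu=\id$ by \eqref{even}. In both cases
Theorem \ref{ss} applies.
\end{proof}

\begin{comm}\label{FK}
According to \cite{HL}, in characteristic different from $2$ and $3$ there
is no $BV$ operator for the Fomin--Kirillov algebra
\[
k\langle a,b,c\rangle/(a^2,\ b^2,\ c^2,\ ab+bc+ca,\ ba+ac+cb).
\]
This algebra has a semisimple Nakayama automorphism. Indeed, take $\eps$ to
be the projection to the top degree. Then $\nu$ is graded, and it commutes
with the permutations of $a,b,c$, since these rescale $\eps$. The span of
$a,b,c$ is a sum of two non-isomorphic absolutely irreducible
representations of $S_3$, so $\nu$ is a scalar on each. The assertion is
therefore incompatible with \cite{LZZ,V} and with Theorem \ref{ss}. We have
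not traced the source of the discrepancy, and nothing above depends on
\cite{HL}.
\end{comm}

\begin{thebibliography}{LZZ}

\bibitem[B]{B} X.~Bian, T.~Itagaki, W.~Kou, W.~Lyu, G.~Zhou,
\emph{The Hochschild cohomology ring of a self-injective Nakayama algebra
is a Batalin--Vilkovisky algebra}, arXiv:2603.04834.

\bibitem[BR]{BR} C.~Brav, N.~Rozenblyum, \emph{The cyclic Deligne
conjecture and Calabi--Yau structures}, preprint, 2023.

\bibitem[Co]{Co} K.~Costello, \emph{Topological conformal field theories
and Calabi--Yau categories}, Adv. Math. 210 (2007).

\bibitem[HL]{HL} E.~Herscovich, Z.~Li, \emph{Gerstenhaber structure on
Hochschild cohomology of the Fomin--Kirillov algebra on 3 generators},
Doc. Math. 27 (2022).

\bibitem[Ka]{Ka} R.~Kaufmann, \emph{A proof of a cyclic version of
Deligne's conjecture via cacti}, Math. Res. Lett. 15 (2008).

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Notes on
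$A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry},
Lecture Notes in Phys. 757, Springer, 2009.

\bibitem[Ko]{Ko} N.~Kowalzig, \emph{When Ext is a Batalin--Vilkovisky
algebra}, J. Noncommut. Geom. 12 (2018), 1081--1131.

\bibitem[KK]{KK} N.~Kowalzig, U.~Kr\"ahmer, \emph{Batalin--Vilkovisky
structures on Ext and Tor}, J. Reine Angew. Math. 697 (2014).

\bibitem[LZZ]{LZZ} T.~Lambre, G.~Zhou, A.~Zimmermann, \emph{The Hochschild
cohomology ring of a Frobenius algebra with semisimple Nakayama
automorphism is a Batalin--Vilkovisky algebra}, J. Algebra 446 (2016);
arXiv:1405.5325.

\bibitem[NR]{NR} S.~Novak, I.~Runkel, \emph{State sum construction of
two-dimensional topological quantum field theories on spin surfaces},
arXiv:1402.2839.

\bibitem[RS]{RS} I.~Runkel, L.~Szegedy, \emph{Topological field theory on
$r$-spin surfaces and the Arf invariant}, arXiv:1802.09978.

\bibitem[TZ]{TZ} T.~Tradler, M.~Zeinalian, \emph{On the cyclic Deligne
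conjecture}, J. Pure Appl. Algebra 204 (2006).

\bibitem[V]{V} Y.~Volkov, \emph{BV-differential on Hochschild cohomology of
Frobenius algebras}, J. Pure Appl. Algebra 220 (2016); arXiv:1405.5155.

\bibitem[W]{W} N.~Wahl, \emph{Universal operations in Hochschild homology},
J. Reine Angew. Math. 720 (2016); arXiv:1212.6498.

\bibitem[WW]{WW} N.~Wahl, C.~Westerland, \emph{Hochschild homology of
structured algebras}, Adv. Math. 288 (2016); arXiv:1110.0651.

\bibitem[Wa]{Wa} B.~Ward, \emph{Maurer--Cartan elements and cyclic
operads}, J. Noncommut. Geom. 10 (2016).

\bibitem[We]{We} C.~Weibel, \emph{An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
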